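\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cube}[1]{\{0,1\}^{#1}}
\newcommand{\psep}{\operatorname{sep}_{\mathrm{psd}}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Extension complexity of polytopes with prescribed $0/1$-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many inequalities are needed to single out a set of vertices of the cube when auxiliary variables are allowed. We show that for every $A\subseteq\cube{n}$ there is a polytope $P$ with $P\cap\cube{n}=A$ and extension complexity at most $8\cdot 2^{n/3}+2n$, and that this is optimal up to a constant factor for almost every~$A$. This closes the gap between the bounds $2^{(1-o(1))n/3}$ and $O(2^{n/2})$ of Hrube\v{s} and Talebanfard. For semidefinite extensions, we show that the right order is $2^{n/6}$. We also determine, up to constant factors, how the linear bound depends on the number of auxiliary variables and on the size of the coefficients.
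\end{abstract}

\maketitle

\section{Introduction}

A set $P\subseteq\RR^n$ \emph{separates} $A\subseteq\cube{n}$ if $P\cap\cube{n}=A$. The \emph{separation complexity} of $A$, denoted by $\sep(A)$, is the smallest extension complexity of a polytope that separates $A$. In other words, it is the smallest number of facets of a polytope that has an affine image separating~$A$. In optimization, this is the number of inequalities needed to model $A$ by a $0/1$-program with continuous auxiliary variables. In complexity theory, it is the cost of deciding membership in $A$ with a single linear program. This model is at least as strong as Boolean circuits \cite{Yannakakis,HrubesEps}.

In this paper, we determine how large $\sep(A)$ can be. Without auxiliary variables the worst case is $2^{n-1}$ inequalities, attained by the parity function \cite{Jeroslow} (see also \cite{KaibelWeltge}). If $P$ is required to be $\conv(A)$, then Rothvo\ss{} \cite{Rothvoss} proved a lower bound of $2^{(1-o(1))n/2}$, and Bri\"et, Dadush and Pokutta \cite{BDP} proved a lower bound of $2^{(1-o(1))n/4}$ for semidefinite extensions. For separation complexity, Hrube\v{s} and Talebanfard \cite{HT} showed that
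\[
2^{(1-o(1))n/3}\;\le\;\max_{A\subseteq\cube{n}}\sep(A)\;\le\;O(2^{n/2}),
\]
and left the exponent open. To our knowledge, neither bound has been improved since.

The rest of the introduction states the results and describes the method. The constructions are in Section~\ref{sec:upper} and the matching lower bounds are in Section~\ref{sec:lower}. Logarithms are binary, implied constants are absolute, and \emph{almost every} $A$ means all subsets of $\cube{n}$ except for a fraction $2^{-2^{n-1}}$ of them.

\subsection{The cost of a subset of the cube}

The right exponent is $1/3$.

\begin{theorem}\label{thm:linear}
Every $A\subseteq\cube{n}$ satisfies
\[\sep(A)\le 8\cdot2^{n/3}+2n.\]
For large $n$, almost every $A$ satisfies $\sep(A)=\Omega(2^{n/3})$.
\end{theorem}

A \emph{semidefinite lift} of size $N$ of a set $P$ is a representation of $P$ as an affine image of an affine section of the cone of positive semidefinite $N\times N$ matrices. Let $\psep(A)$ be the smallest size of a semidefinite lift of a set that separates~$A$. This set need not be a polytope. The only earlier bounds that we know for $\psep$ are those that follow from \cite{HT} and from the general lower bounds of~\cite{HrubesReals}.

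\begin{theorem}\label{thm:psd}
Every $A\subseteq\cube{n}$ satisfies
\[\psep(A)\le 48\cdot2^{n/6}.\]
For large $n$, almost every $A$ satisfies $\psep(A)=\Omega(2^{n/6})$.
\end{theorem}

In both models, the worst case is thus exponentially smaller than for the convex hull.

\subsection{Degrees of freedom and preserved vertices}

Our starting point is Padrol's count of degrees of freedom \cite{Padrol}, which sharpens an argument of Fiorini, Rothvo\ss{} and Tiwary \cite{FRT}. The projections of polytopes with $N$ facets depend on $O(N^2)$ real parameters, so a generic object with $r$ parameters needs $\Omega(\sqrt r)$ facets. For semidefinite lifts there are $O(N^4)$ parameters \cite{GRT}. The square-root bound is known to be attained for polygons inscribed in a circle \cite{KSZ}, and for the virtual extension complexity of polygons \cite{BHKL}.

A subset of the cube consists of $2^n$ bits, so the question becomes how many bits one parameter can carry. The construction of \cite{HT} stores one bit in each entry of a square table. We show that a parameter can carry $\Theta(N)$ bits in a linear program and $\Theta(N^2)$ bits in a semidefinite program, and no more.

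To store and recover these bits we use the other tool of \cite{Padrol}, the \emph{strictly preserved} faces of Ziegler and Sanyal \cite{Ziegler,SanyalZiegler}. A strictly preserved vertex of a polytope $Q$ is the only point of $Q$ in its fiber, so linear constraints recover it from its image. There are combinatorial $M$-cubes with a planar projection that strictly preserves all $2^M$ vertices. Hence two real numbers can encode $M$ bits, and $O(M)$ inequalities decode them. Filling a table with such pairs gives Theorem~\ref{thm:linear}.

Cubes with large shadows go back to Murty \cite{Murty} and Goldfarb \cite{Goldfarb}, and belong to the theory of deformed products of Amenta and Ziegler \cite{AZ}. We use the Klee--Minty cube, whose large shadow was found by G\"artner, Helbling, Ota and Takahashi \cite{GHOT}. Packing many bits in one real weight is a classical device in the study of neural networks \cite{BMM}. There the bits are extracted by non-convex operations, which are not available here. For Theorem~\ref{thm:psd} we construct a spectrahedron of size $O(K)$ that decodes $K^2$ bits.

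\subsection{Few variables or small coefficients}

A \emph{formulation} of $A$ is a system of inequalities $Ux+Vy\le b$ such that, for $x\in\cube{n}$, there is a solution $y$ if and only if $x\in A$. The entries of $y$ are its \emph{auxiliary variables}. An equation counts as two inequalities.

\begin{theorem}\label{thm:tradeoff}
Let $n$ be large. Up to a constant factor, the following numbers of inequalities are sufficient for a formulation of every $A\subseteq\cube{n}$, and necessary for almost every $A$.
\begin{enumerate}
\item With at most $D$ auxiliary variables, where $12\le D\le 2^{n/3}$:
\[\frac{2^n}{D\,(D+n)\,\log(2^{n+1}/D^3)}.\]
\item With integer coefficients of absolute value at most $2^B$, where $n\le B\le 2^{n/3}$:
\[\sqrt{2^n/B}.\]
\end{enumerate}
\end{theorem}

For instance, twelve auxiliary variables already bring Jeroslow's $2^{n-1}$ down to $\Theta(2^n/n^2)$. The second part shows that the exponent $1/2$ of \cite{HT} is the right one for coefficients with polynomially many bits. It also shows that, for almost every $A$, an integer formulation with $O(2^{n/3})$ inequalities must have a coefficient with $\Omega(2^{n/3})$ bits.

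\section{Upper bounds}\label{sec:upper}

Each construction in this section splits $x$ into blocks. The first blocks select two real numbers from a table, these numbers are decoded into a word, and the last block selects one bit of the word. We begin with the linear case, which is the simplest.

For $a\in\cube{l}$ we use the affine function
\[\dist_a(v)=\sum_{i:\,a_i=0}v_i+\sum_{i:\,a_i=1}(1-v_i).\]
On $\cube{l}$ it is the Hamming distance to $a$. So it vanishes at $a$ and is at least $1$ at the other $0/1$-points.

\subsection{Linear formulations}

The first lemma is a version for real entries of the square table of \cite{HT}.

\begin{lemma}\label{lem:table}
Let $(u,v)\in\cube{k}\times\cube{l}$. The only solution $z=(z_b)_{b\in\cube{k}}$ of
\begin{equation}\label{eq:unit}
z\ge0,\qquad \sum_b z_b=1,\qquad \sum_b z_b\,b=u
\end{equation}
is the unit vector $z=e_u$. Moreover, let $f\colon\cube{k}\times\cube{l}\to\RR$ and $R\ge\max f-\min f$. For this $z$, the only solution $t$ of
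\begin{equation}\label{eq:table}
\Big|\,t-\sum_b f(b,a)\,z_b\Big|\le R\,\dist_a(v)\qquad\text{for all }a\in\cube{l}
\end{equation}
is $t=f(u,v)$.
\end{lemma}

\begin{proof}
The first claim holds because $u$ is a vertex of the cube. In \eqref{eq:table}, the condition for $a=v$ says that $t=f(u,v)$. This value satisfies the other conditions, since their right-hand sides are at least $R$.
\end{proof}

Note that \eqref{eq:table} consists of $2\cdot2^l$ linear inequalities. If $k=0$, then $z$ is the constant $1$ and no variable is needed for it.

For the decoding, set $y_0=0$ and consider the affine functions
\[s_j^0(y)=y_j-y_{j-1},\qquad s_j^1(y)=3^j-y_j-y_{j-1}\qquad(1\le j\le M)\]
on $\RR^M$. Let $Q_M$ be the set where all of them are nonnegative, which is a Klee--Minty cube. For $\beta\in\cube{M}$, let $y^\beta$ be the point defined by $s_j^{\beta_j}=0$ for all $j$. Finally, let
\[\pi(y)=\big(\pi_1(y),\pi_2(y)\big)=\Big(\sum_{j<M}2^jy_j,\ y_M\Big).\]
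The next lemma is essentially in \cite{GHOT}. We include a proof because we need to control the coefficients.

\begin{lemma}\label{lem:cube}
The set $Q_M$ is a polytope, and $\pi(Q_M)\subseteq[0,6^M]^2$. For every $\beta\in\cube{M}$:
\begin{enumerate}
\item $y^\beta$ is an integer point of $Q_M$, and $s_j^{1-\beta_j}(y^\beta)\ge1$ for all $j$;
\item $y^\beta$ is the only point $y\in Q_M$ with $\pi(y)=\pi(y^\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Q_M$ we have $0\le y_j\le3^j$ by induction on $j$, which gives the first claims. The coordinate $y^\beta_j$ is either $y^\beta_{j-1}$ or $3^j-y^\beta_{j-1}$, so it is an integer in $[0,3^j]$. Hence $s_j^0+s_j^1=3^j-2y_{j-1}\ge1$ at $y^\beta$. This proves (1).

For (2), put $\sigma_j=(-1)^{\beta_j}$, so that $s_j^{\beta_j}(y)=\sigma_jy_j-y_{j-1}+\beta_j3^j$. Define
\[\lambda_1=1,\qquad\lambda_{j+1}=2^j+\sigma_j\lambda_j.\]
Then $0<\lambda_j<2^j$ by induction. In $\sum_j\lambda_js_j^{\beta_j}$, the coefficient of $y_j$ for $j<M$ is $\sigma_j\lambda_j-\lambda_{j+1}=-2^j$. Therefore
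\[\sum_{j=1}^M\lambda_js_j^{\beta_j}(y)=-\pi_1(y)+\sigma_M\lambda_M\pi_2(y)+\text{constant}.\]
If $y\in Q_M$ and $\pi(y)=\pi(y^\beta)$, then this sum takes the same value at $y$ as at $y^\beta$, namely $0$. All its terms are nonnegative, so they vanish, and $y=y^\beta$.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $n=k+l+m$ and $M=2^m$. Every $A\subseteq\cube{n}$ has a formulation with
\[2^k+4\cdot2^l+3\cdot2^m\]
inequalities and $k+1$ equations. Its coefficients are integers of absolute value at most $n6^M$, and its auxiliary variables are bounded.
\end{proposition}

\begin{proof}
Write $x=(u,v,w)\in\RR^k\times\RR^l\times\RR^m$, and enumerate $\cube{m}$ as $w_1,\dots,w_M$. For $(b,a)\in\cube{k}\times\cube{l}$, let $\beta(b,a)\in\cube{M}$ have $j$th entry $1$ if and only if $(b,a,w_j)\in A$. Put $f_i(b,a)=\pi_i(y^{\beta(b,a)})$ for $i=1,2$.

The auxiliary variables are $z\in\RR^{2^k}$ and $y\in\RR^M$. We impose \eqref{eq:unit}, the $2M$ inequalities of $Q_M$, and
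\begin{align}
\Big|\,\pi_i(y)-\sum_bf_i(b,a)\,z_b\Big|&\le6^M\dist_a(v)&&\text{for }i=1,2\text{ and }a\in\cube{l},\label{eq:read}\\
s_j^0(y)+\dist_{w_j}(w)&\ge1&&\text{for }1\le j\le M.\label{eq:test}
\end{align}
The number of constraints and the size of the coefficients are as claimed, and $z$ and $y$ lie in polytopes.

Let $x$ be a $0/1$-point. By Lemma~\ref{lem:table}, conditions \eqref{eq:unit} and \eqref{eq:read} are equivalent to $z=e_u$ and $\pi(y)=\pi(y^{\beta(u,v)})$. By Lemma~\ref{lem:cube}, the only such $y\in Q_M$ is $y^{\beta(u,v)}$. At this point, \eqref{eq:test} holds for every $j$ with $w_j\ne w$. For the index with $w_j=w$, it holds if and only if $\beta(u,v)_j=1$, that is, if and only if $x\in A$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:linear} and~\ref{thm:tradeoff}(2)]
Take $k\ge m\ge l$ with sum $n$ and $k-l\le1$. According to whether $n\equiv0,1,2\pmod 3$, the number of inequalities in Proposition~\ref{prop:linear} is $8$, $9$ or $12$ times $2^{\lfloor n/3\rfloor}$. In each case it is at most $8\cdot2^{n/3}$. After adding $0\le x\le\one$, the solution set is a polytope with at most $8\cdot2^{n/3}+2n$ facets, and its projection separates $A$.

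For Theorem~\ref{thm:tradeoff}(2), take $m$ with $B/12<2^m\le B/6$, and take $k,l$ with $|k-l|\le1$. The coefficients are at most $n6^{B/6}\le2^B$. The number of inequalities is $O(\sqrt{2^n/B}+B)$, and $B\le\sqrt{2^n/B}$ because $B^3\le2^n$.
\end{proof}

\subsection{Formulations with few auxiliary variables}

Two refinements are needed when the auxiliary variables are scarce. The first lets the coefficients of $x$ store the table. It uses the partition of the cube into Hamming spheres, as in Lupanov's synthesis of contact networks~\cite{Lupanov}.

We say that a system \emph{computes} $f\colon\cube{p}\to\RR$ if it is solvable for every $0/1$-point $x$ and a designated auxiliary variable equals $f(x)$ in all solutions.

\begin{lemma}\label{lem:three}
For $p\ge2$, every $f\colon\cube{p}\to\RR$ is computed by a system with three auxiliary variables and $O(2^p/p)$ inequalities.
\end{lemma}

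\begin{proof}
Let $k=2^h$ satisfy $p/4<k\le p/2$, and write $x=(u,v)$ with $u\in\cube{k}$. Index the coordinates of $u$ by $\FF_2^h$, and let $\sigma(u)\in\FF_2^h$ be the sum of the indices $i$ with $u_i=1$. To each of the $2^k/k$ points with $\sigma=0$ we associate the set of its $k$ neighbors in the cube. Flipping the coordinate $i$ adds $i$ to $\sigma$, so these sets partition $\cube{k}$. Each of them is affinely independent. Number them $1,2,\dots$, and let $g(u)$ be the number of the set that contains $u$.

By Lemma~\ref{lem:table} with an empty first block, $4\cdot2^k$ inequalities compute two variables $t_1=g(u)$ and $t_2=g(u)^2$. For each number $c$ and each $a\in\cube{p-k}$, choose an affine function $\ell_{c,a}$ that agrees with $f(\cdot,a)$ on the $c$th set, and impose
\[|t-\ell_{c,a}(u)|\le R\,\big(\dist_a(v)+t_2-2ct_1+c^2\big).\]
The bracket equals $\dist_a(v)+(g(u)-c)^2$. It vanishes for $(c,a)=(g(u),v)$ and is at least $1$ otherwise. So for large $R$ the only solution is $t=f(u,v)$. There are $4\cdot2^k+2\cdot2^p/k$ inequalities in total.
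\end{proof}

The second refinement replaces bits by digits in base $q$. It is a deformed product in the sense of \cite{AZ}. On $\RR^{2r}$, with coordinates $y_1,y_1',\dots,y_r,y_r'$ and with $y_0=0$, define
\[s_{j,d}=y_j'-2dy_j+d^2-(-1)^d\,\frac{y_{j-1}}{8q}\qquad(1\le j\le r,\ 0\le d\le q).\]
Let $Q_{q,r}$ be the polyhedron where all $s_{j,d}$ are nonnegative. Put $c_j=(4q)^{2j}$ and $\pi'=\big(\sum_jc_jy'_j,\ y_r\big)$.

\begin{lemma}\label{lem:digits}
For $d_1,\dots,d_r\in\{0,\dots,q-1\}$, the equations $s_{j,d_j}=s_{j,d_j+1}=0$ for all $j$ define a point of $Q_{q,r}$ at which all the other $s_{j,d}$ are at least $1$. No other point of $Q_{q,r}$ has the same image under $\pi'$.
\end{lemma}

\begin{proof}
The equations give $y_j=d_j+\frac12+(-1)^{d_j}y_{j-1}/(8q)$, and then determine $y_j'$. By induction, $0\le y_j\le q$ and $|y_j-d_j-\frac12|\le\frac18$. For $d\notin\{d_j,d_j+1\}$ it follows that
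\[s_{j,d}=s_{j,d}-s_{j,d_j}\ge(d-d_j)(d+d_j-2y_j)-\tfrac14\ge\tfrac32-\tfrac14.\]

Define $\alpha_1=\frac12$ and
\[1-2\alpha_{j+1}=-(-1)^{d_{j+1}}(d_j+\alpha_j)/q.\]
Then $0<\alpha_j<1$ for all $j$. Consider
\[\sum_{j=1}^rc_j\big((1-\alpha_j)\,s_{j,d_j}+\alpha_j\,s_{j,d_j+1}\big).\]
The coefficient of $y_j'$ is $c_j$. Since $c_{j+1}/(8q)=2qc_j$, the coefficient of $y_j$ for $j<r$ is
\[-2c_j(d_j+\alpha_j)-2qc_j(-1)^{d_{j+1}}(1-2\alpha_{j+1})=0.\]
So this positive combination of the tight constraints is an affine function of $\pi'$, and we conclude as in Lemma~\ref{lem:cube}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tradeoff}(1)]
Set
\begin{equation}\label{eq:L}
L=\log(2^{n+1}/D^3)\ge1,\qquad N^*=\frac{2^n}{D(D+n)L}.
\end{equation}
We have $n=L-1+3\log D\le4DL$, and hence $N^*\ge2^{L}D/(10L^2)$. Take $r=\lfloor D/4\rfloor$, $h=\lceil L/4\rceil$ and $q=2^h$. Choose $m$ with $2^m\le rh<2^{m+1}$, so that $DL/64\le2^m\le DL/4$. Then $p=n-m$ satisfies $p=\Theta(n)$ and $2^p\ge D^2$.

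Write $x=(x',w)$ with $w\in\cube{m}$. A sequence of $r$ digits in base $q$ has $rh$ binary positions, and we assign distinct positions to the points of $\cube{m}$. For each $x'\in\cube{p}$, choose digits whose bit in the position of $w$ is $1$ if and only if $(x',w)\in A$. Let $(f_1(x'),f_2(x'))$ be the image under $\pi'$ of the corresponding point of Lemma~\ref{lem:digits}.

Each $f_i$ can be computed with at most $D/4$ auxiliary variables and $O(2^p/(D+n)+D)$ inequalities. If $D<n$, this follows from Lemma~\ref{lem:three}. If $D\ge n$, it follows from Lemma~\ref{lem:table} with $D/16<2^k\le D/8$. We add a point of $Q_{q,r}$ and require its image under $\pi'$ to be $(f_1(x'),f_2(x'))$. This determines the point, and we have used at most $D$ auxiliary variables.

Suppose that $a\in\cube{m}$ is assigned to the $i$th bit of the $j$th digit. For every $d\in\{0,\dots,q-1\}$ whose $i$th bit is $0$, we impose
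\[s_{j,d}+s_{j,d+1}+\dist_a(w)\ge1.\]
By Lemma~\ref{lem:digits}, this fails exactly when $w=a$ and $d_j=d$. So we obtain a formulation of $A$. Its number of inequalities is
\[O\Big(\frac{2^p}{D+n}+D+qr+q2^m\Big)=O\big(N^*+DL\,2^{L/4}\big)=O(N^*).\qedhere\]
\end{proof}

\subsection{Semidefinite formulations}

We now gain a square in each step. Matrix inequalities of size $O(K)$ will select one entry out of $K^2$, and will decode $K^2$ bits.

For $p\in\RR^K$ and $Z\in\RR^{K\times K}$, we write $Z\lhd p$ if
\[\begin{pmatrix}\diag(p)&Z\\Z^T&\rho I\end{pmatrix}\succeq0\quad\text{for some }\rho\in\RR.\]
This is a linear matrix inequality of size $2K$ in $(p,Z,\rho)$. If $p$ is a $0/1$-vector, it holds if and only if the $a$th row of $Z$ vanishes whenever $p_a=0$.

\begin{lemma}\label{lem:select}
Let $a,b\in\{1,\dots,K\}$.
\begin{enumerate}
\item The only matrix $W$ with $W\lhd e_a$ and $\one^TW=e_b^T$ is $W=e_ae_b^T$.
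\item For $Z\in\RR^{K\times K}$ and $t\in\RR$, there are matrices $Z',Z''$ with
\[Z-t\one\one^T=Z'+Z'',\qquad Z'\lhd\one-e_a,\qquad (Z'')^T\lhd\one-e_b\]
if and only if $t=Z_{ab}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), all rows but the $a$th vanish, and the rows add up to $e_b^T$. In (2), the conditions say that $Z-t\one\one^T$ is the sum of a matrix with zero $a$th row and a matrix with zero $b$th column. This is possible if and only if its entry $(a,b)$ is zero.
\end{proof}

For the decoding, we place $K^2$ variables in a matrix $B$ so that each of their squares dominates one entry of $B^TB$. These entries are then used to iterate a quadratic map. The variables live on doubly exponential scales, as in Khachiyan's example of a semidefinite program with huge solutions (see \cite{Ramana}).

\begin{lemma}\label{lem:psd}
For every $K\ge2$ there is a set $S$ of pairs of matrices $(y,C)$, with $y\in\RR^{K\times K}$, that is defined by linear equations and a linear matrix inequality of size $4K-1$ and has the following property. For every $\sigma\in\{\pm1\}^{K\times K}$ there is $(y^\sigma,C^\sigma)\in S$ such that
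\begin{enumerate}
\item $\sigma_{ab}\,y^\sigma_{ab}>0$ for all $a,b$;
\item every $(y,C)\in S$ with $y_{11}=y^\sigma_{11}$ and $\tr C=\tr C^\sigma$ has $y=y^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=B(y)$ have $2K-1$ rows, indexed by the integers between $1-K$ and $K-1$, and $2K$ columns. Its entries are
\[B_{a-b,\,a}=B_{a-b,\,K+b}=y_{ab}\qquad(1\le a,b\le K),\]
and zero elsewhere. Each variable appears exactly twice, and
\begin{equation}\label{eq:gram}
(B^TB)_{a,\,K+b}=y_{ab}^2+\sum_{d\ne0}y_{a,\,b-d}\;y_{a+d,\,b},
\end{equation}
where the sum has fewer than $K$ terms. Number the pairs $(a,b)$ lexicographically from $1$ to $M=K^2$. If $(a,b)$ has number $j$, write $y_j=y_{ab}$, $\sigma_j=\sigma_{ab}$ and $C_j=C_{a,K+b}$. Every product in the sum in \eqref{eq:gram} has a factor that comes later than $y_{ab}$: the second one if $d>0$, and the first one if $d<0$.

Set $\varepsilon=1/(10K)$, $\varepsilon_1=\varepsilon$ and $\varepsilon_{j+1}=\varepsilon\,\varepsilon_j^2$. We define $S$, for symmetric matrices $C$ of size $2K$, by
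\[\begin{pmatrix}I&B(y)\\B(y)^T&C\end{pmatrix}\succeq0,\qquad y_{j+1}=\varepsilon\,(C_j-5\varepsilon_j^2)\quad(1\le j<M).\]
The matrix inequality is equivalent to $C\succeq B^TB$.

We look for a point of $S$ with $C=B^TB$ and $y_j=\varepsilon_j\xi_j$. By \eqref{eq:gram}, the equations become
\[\xi_{j+1}=\xi_j^2+\delta_j(\xi)-5\qquad(1\le j<M).\]
Here $\delta_j$ is a sum of fewer than $K$ quadratic monomials, with positive coefficients that are at most $\varepsilon_1\varepsilon_{j+1}/\varepsilon_j^2=\varepsilon^2$. So $|\delta_j|\le9K\varepsilon^2\le1$ on $[-3,3]^M$. Consider the map that sends $\xi$ to the vector with coordinates
\[\sigma_j\sqrt{\xi_{j+1}+5-\delta_j(\xi)}\quad(j<M)\]
and last coordinate $\sigma_M$. The radicands lie in $[1,9]$, so this is a continuous map from $[-3,3]^M$ to itself. By Brouwer's theorem it has a fixed point. This yields $(y^\sigma,C^\sigma)\in S$ satisfying (1), with $C^\sigma=(B^\sigma)^TB^\sigma$ for $B^\sigma=B(y^\sigma)$. In the Frobenius norm, $\|B^\sigma\|^2\le18M\varepsilon^2\le1$.

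Now let $(y,C)$ be as in (2). Put $B=B(y)$, $E=C-B^TB\succeq0$ and $\Delta=\|B-B^\sigma\|$. The condition on the trace says that $\tr E=\|B^\sigma\|^2-\|B\|^2$. Hence $\|B\|\le\|B^\sigma\|\le1$, and
\[\|E\|\le\tr E\le2\Delta,\qquad\|B^TB-(B^\sigma)^TB^\sigma\|\le2\Delta.\]
So $\|C-C^\sigma\|\le4\Delta$. The linear equations and $y_1=y_1^\sigma$ give $\|y-y^\sigma\|\le\varepsilon\|C-C^\sigma\|$. Therefore
\[\Delta=\sqrt2\,\|y-y^\sigma\|\le4\sqrt2\,\varepsilon\,\Delta,\]
which forces $\Delta=0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:psd}]
Let $k=\lceil n/6\rceil$ and $K=2^k$. By appending coordinates that are fixed to zero, we may assume that $n=6k$. Write $x=(x^1,\dots,x^6)$ with $x^i\in\RR^k$, and identify $\cube{k}$ with $\{1,\dots,K\}$.

For $a,b,c,d\in\cube{k}$, let $\sigma=\sigma(a,b,c,d)$ be the sign matrix whose entry $(a',b')$ is $+1$ if and only if $(a,b,c,d,a',b')\in A$. Put $f_1(a,b,c,d)=y^\sigma_{11}$ and $f_2(a,b,c,d)=\tr C^\sigma$. We impose the following constraints, and describe their effect when $x$ is a $0/1$-point.
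\begin{enumerate}
\item Six copies of \eqref{eq:unit}, of total size $6K$. They force $z^i=e_{x^i}$.
\item Lemma~\ref{lem:select}(1) with $z^1,z^2$ in place of $e_a,e_b$, of size $2K$. It forces $W=e_{x^1}e_{x^2}^T$.
\item For $i=1,2$, Lemma~\ref{lem:select}(2) with $z^3,z^4$ and the matrix with entries $Z_{cd}=\sum_{a,b}f_i(a,b,c,d)W_{ab}$, of total size $8K$. It forces $t_i=f_i(x^1,\dots,x^4)$.
\item The conditions $(y,C)\in S$, $y_{11}=t_1$ and $\tr C=t_2$, of size $4K-1$. By Lemma~\ref{lem:psd}, they force $y=y^{\sigma(x^1,\dots,x^4)}$.
\item Lemma~\ref{lem:select}(2) with $z^5,z^6$ and the matrix $y$, of size $4K$. It forces $t_3=y_{x^5x^6}$.
\item The inequality $t_3\ge0$.
\end{enumerate}
Constraints (1)--(5) have a solution for every $0/1$-point $x$, and then (6) holds if and only if $x\in A$.

All constraints are linear in the variables. The inequalities form one block diagonal matrix of size $24K\le48\cdot2^{n/6}$. As the variables range over the solutions of the equations, this matrix ranges over an affine subspace. Since $x$ is a linear function of the diagonal entries $z^i$, we have a semidefinite lift of a set that separates~$A$.
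\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we turn the count of degrees of freedom into a count of subsets. The passage through sign patterns is the one used in \cite{GoldbergJerrum,HT}. We work with an arbitrary finite set $X\subset\RR^n$ in place of $\cube{n}$, with the obvious notions of separation and formulation.

We need two classical bounds.
\begin{itemize}
\item A family of $s\ge1$ real polynomials of degree at most $\delta\ge1$ in $k$ variables has at most $(8e\delta s)^k$ sign patterns in $\{-,0,+\}^s$. This is a weak form of Warren's theorem \cite{Warren}, in the version of \cite[Prop.~5.5]{Alon}.
\item The real zero set of a polynomial of degree at most $\delta\ge1$ in $k+1$ variables has at most $\delta(2\delta-1)^k$ connected components \cite{Milnor}.
\end{itemize}

\begin{proposition}\label{prop:countlinear}
Let $N,D\ge1$. The logarithm of the number of subsets of $X$ that have a formulation with at most $N$ inequalities and at most $D$ auxiliary variables is
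\[O\Big(N\,(n+D)\,\big(\log|X|+D\log(2+N/D)\big)\Big).\]
\end{proposition}

\begin{proof}
By adding zero rows and columns, we may assume that $V$ is an $N\times D$ matrix. The system has $k=N(n+D+1)$ coefficients. Fix $x\in X$ and let $c=b-Ux$.

By the Farkas lemma, $Vy\le c$ is infeasible if and only if some extreme ray $\lambda$ of the cone $\{\lambda\ge0:\lambda^TV=0\}$ has $\lambda^Tc<0$. The support $I$ of such a ray is a minimal dependent set of rows of $V$. Choose a set $J$ of $|I|-1$ columns such that $V_{I,J}$ has full rank. Then $\lambda$ is a multiple of the vector of signed maximal minors of $V_{I,J}$, and $\lambda^Tc$ is the corresponding multiple of $\det(V_{I,J}\,|\,c_I)$. Hence feasibility is determined by the signs of the minors of $(V\,|\,c)$.

These minors are polynomials of degree at most $D+1$ in the $k$ coefficients. Over all $x\in X$, their number is at most
\[|X|\;2^{D+1}\sum_{i\le D+1}\binom Ni\le|X|\;2^{O(D\log(2+N/D))}.\]
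Their sign pattern determines the subset of $X$, and Warren's theorem gives the claim.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:linear} and~\ref{thm:tradeoff}]
In each case we show that at most $2^{2^{n-1}}$ subsets have a formulation of the given size. We denote by $c$ a small positive constant.

An extension of $P$ with $N$ facets, together with the equations of the affine hull of $P$, gives a formulation with at most $N+2n$ inequalities. Moreover, a formulation never needs more auxiliary variables than inequalities, because we can keep only a column basis of $V$. So, for $N\ge n$, Proposition~\ref{prop:countlinear} shows that at most $2^{O(N^3)}$ sets have $\sep(A)\le N$. Taking $N=\lfloor c\,2^{n/3}\rfloor$ proves Theorem~\ref{thm:linear}.

For Theorem~\ref{thm:tradeoff}(1), use the notation \eqref{eq:L} and take $N=\lfloor cN^*\rfloor$. Then $N/D\le2^L$ and $n\le4DL$. The bound of Proposition~\ref{prop:countlinear} is therefore $O(N(n+D)DL)=O(c\,2^n)$.

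For Theorem~\ref{thm:tradeoff}(2), take $N=\lfloor c\sqrt{2^n/B}\rfloor$, which is at least $n$ for large $n$. Deleting columns does not increase the coefficients, so we may assume that there are $N$ auxiliary variables. The number of such systems is at most $2^{(B+2)N(n+N+1)}\le2^{9c^22^n}$.
\end{proof}

For semidefinite lifts, the minors are replaced by characteristic polynomials. The argument is an instance of the critical point method (see \cite{BPR}). A related use of algebraic degrees appears in \cite{FawziSafey}.

\begin{proposition}\label{prop:countpsd}
The logarithm of the number of subsets of $X$ that are separated by a set with a semidefinite lift of size at most $N$ is
\[O\big(N^2\,(N^2+n)\,(N^2+\log|X|)\big).\]
\end{proposition}

\begin{proof}
We may assume that the size is exactly $N$. Let $\nu=N^2$. A lift is given by an affine map $\mathcal E$ from symmetric matrices to $\RR^\nu$, whose zero set is the affine section, and an affine map $\pi$ to $\RR^n$. Let $\theta\in\RR^k$ be the vector of their coefficients, where $k=O(\nu(\nu+n))$. A point $x$ belongs to the subset $A_\theta$ separated by this lift if and only if
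\[h_x(\theta,Y)=\|\mathcal E(YY^T)\|^2+\|\pi(YY^T)-x\|^2\]
vanishes for some $Y\in\RR^{N\times N}=\RR^\nu$. The polynomial $h_x$ has degree at most $4$ in $Y$ and total degree at most $6$. Let $\Theta\subset\RR^k$ contain one vector $\theta$ for each subset that occurs.

Choose $R>0$ such that $h_x(\theta,\cdot)$ has a zero with $\sum_iY_i^6\le R$ whenever $\theta\in\Theta$ and $x\in A_\theta$. By compactness, there is $\gamma>0$ such that $\gamma h_x(\theta,\cdot)\ge2R$ on the set $\sum_iY_i^6\le2R$ whenever $\theta\in\Theta$ and $x\notin A_\theta$. Define
\[H_x=\gamma h_x+\sum_iY_i^6,\qquad g_x(\theta)=\min_YH_x(\theta,Y).\]
The function $g_x$ is continuous on $\RR^k$, because locally in $\theta$ the minimum can be taken over a fixed compact set. For $\theta\in\Theta$, we have $g_x(\theta)\le R$ if $x\in A_\theta$, and $g_x(\theta)\ge2R$ otherwise.

A minimizer satisfies $Y_i^5=-\frac\gamma6\,\partial h_x/\partial Y_i$ for all $i$. Substituting the right-hand side for $Y_i^5$ in a monomial lowers its degree in $Y$ and does not raise its total degree. Let $\mu(Y)$ be the vector of the $5^\nu$ monomials in $Y$ whose exponents are all at most $4$. Repeated substitution gives a square matrix $T_x(\theta)$, with polynomial entries of degree at most $4\nu+6$, such that
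\[H_x(\theta,Y)\,\mu(Y)=T_x(\theta)\,\mu(Y)\]
at every minimizer. One entry of $\mu(Y)$ is $1$. Hence $g_x(\theta)$ is an eigenvalue of $T_x(\theta)$ for every $\theta\in\RR^k$.

Choose $\tau\in(R,2R)$ that is not an eigenvalue of any $T_x(\theta)$ with $x\in X$ and $\theta\in\Theta$. The polynomial
\[F(\theta)=\prod_{x\in X}\det\big(\tau I-T_x(\theta)\big)\]
has degree at most $|X|(4\nu+6)5^\nu$ and does not vanish at any point of $\Theta$. For any two points of $\Theta$, some $g_x$ takes values on opposite sides of $\tau$, so every path between them meets a zero of $F$. Thus $|\Theta|$ is at most the number of connected components of $\{F\ne0\}$. This set is homeomorphic to the zero set of $tF(\theta)-1$ in $\RR^{k+1}$, and Milnor's bound gives $\log|\Theta|=O(k(\nu+\log|X|))$.
\end{proof}

For $X=\cube{n}$ and $N\ge n$ this bound is $O(N^6)$. Taking $N=\lfloor c\,2^{n/6}\rfloor$ completes the proof of Theorem~\ref{thm:psd}.

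We end with the plane. The polygons of extension complexity at most $N$ have $O(N^2)$ degrees of freedom \cite{FRT,Padrol}, but they shatter many more points. Recall that a family of sets \emph{shatters} $X$ if it separates every subset of $X$, and that its \emph{VC-dimension} is the largest size of a shattered set.

\begin{corollary}
The polytopes in $\RR^2$ of extension complexity at most $N$ have VC-dimension $\Theta(N^3)$. The subsets of $\RR^2$ with a semidefinite lift of size at most $N$ have VC-dimension $\Theta(N^6)$.
\end{corollary}

\begin{proof}
If $X\subset\RR^2$ is shattered, then Propositions~\ref{prop:countlinear} and~\ref{prop:countpsd} give, respectively,
\[|X|=O\big(N^2(N+\log|X|)\big)\qquad\text{and}\qquad|X|=O\big(N^4(N^2+\log|X|)\big).\]
These imply the upper bounds.

For the lower bounds, let $X$ consist of the $2^n$ points $\pi(y^\beta)$ of Lemma~\ref{lem:cube} with $M=n$. Given $A\subseteq\cube{n}$, let $P\subseteq[0,1]^n$ be the separating set constructed for Theorem~\ref{thm:linear} or Theorem~\ref{thm:psd}, and put
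\[P'=\big\{\pi(y)\ :\ y\in Q_n,\ x\in P,\ x_j\le s_j^0(y),\ 1-x_j\le s_j^1(y)\text{ for all }j\big\}.\]
The point $\pi(y^\beta)$ can only arise from $y=y^\beta$, and then the only $x\in[0,1]^n$ that satisfies the inequalities is $x=\beta$. So $\pi(y^\beta)\in P'$ if and only if $\beta\in A$. The lift of $P'$ has $4n$ more inequalities than that of $P$. Hence $X$ is shattered with $N=O(2^{n/3})$ and $N=O(2^{n/6})$, respectively.
\end{proof}

\end{document}
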